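# PPN rotation curves for sources of any shape and parameters of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the potentials of the Parametrized Post-Newtonian (PPN) formalism can replace dark matter in galaxies. Gauy and Ramos-Caro studied static spherical models and, from numerical polytropes, singled out theories with $\zeta_3>0$ as the only candidates.

Screening mechanisms may free the PPN parameters from their solar system limits, so we keep all ten and do not assume that they are of order one. We obtain three results. (i) For matter without any symmetry, stationary or not, we bound the whole PPN force at every point, with an explicit constant. (ii) Outside a stationary source of any shape, the spherically averaged rotation speed obeys a bound independent of the size of the parameters. If the Whitehead parameter $\xi$ vanishes, it varies between $r$ and $\Lambda r$ by a factor of at least $(\Lambda+1)/(2\sqrt\Lambda)$, and this is optimal. For arbitrary $\xi$ the factor is at least $\sqrt\Lambda(\Lambda+3)/(3\Lambda+1)$, beyond six source radii or everywhere outside a spherical source. (iii) In a polytrope of given rest-mass profile, $\zeta_3>0$ makes the rotation curve decline faster. For static spheres of monatomic gas we find the sharp threshold for a mass discrepancy, which at galactic speeds is $\zeta_3+2\zeta_4\gtrsim10^6$.

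## I. Introduction

General Relativity (GR) has passed precise tests in the solar system, most of them expressed through the PPN formalism [1, 2]. In galaxies the situation is different. Rotation curves stay flat where the visible matter predicts a Keplerian decline [3]. Weak lensing indicates that the flat part reaches 300 kpc, and possibly 1 Mpc [4].

Whether relativistic corrections could supply the missing attraction has been examined closely within GR. Gravitomagnetism is far too weak [5–7]. Costa and Natário showed, for stationary fields, that the nonlinear terms also have the wrong sign [8]. Galoppo and Torrieri have nevertheless conjectured that post-Newtonian power counting fails in extended systems with large angular momentum [9].

These works do not cover other metric theories. In a theory with a screening mechanism [10, 11], the PPN parameters acting on galactic scales need not be those measured locally. Gauy and Ramos-Caro [12] explored this possibility for static spherical sources with $\alpha_1=\alpha_2=0$. In vacuum they found no flattening, treating the corrections as small. For polytropes they integrated the field equations at selected parameter values, and found some flattening only for $\zeta_3>0$.

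Three questions remain. Can rotation, anisotropy, time dependence or preferred-frame effects change the answer? Can the parameters be so large that the corrections flatten the exterior curve? Is the exception $\zeta_3>0$ real? Power counting cannot answer the second question, because the corrections are then as large as the Newtonian term.

The paper is organized as follows. Section II fixes the metric and the matter model. Section III turns the usual order-of-magnitude estimate into an inequality for all ten parameters. Section IV contains our main result, a limit on the flatness of exterior curves that holds for parameters of any size. Section V treats spherical interiors and settles the role of $\zeta_3$. The longer derivations are in the appendices.

Latin indices run from 1 to 3, and a comma denotes a partial derivative. The mean over the sphere $|\mathbf x|=r$ is written $\langle\cdot\rangle$.

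## II. The PPN formalism

We use the standard PPN metric [1, 12], with constant parameters:

$$g_{00}=-1+\frac{2\Phi}{c^2},\qquad g_{0j}=\frac{\mathcal Q_j}{c^3},\qquad g_{jk}=\Big(1+\frac{2\gamma U}{c^2}\Big)\delta_{jk},\tag{1}$$

where $\Phi=U+\mathcal W/2c^2$ and

$$\begin{aligned}\tfrac12\mathcal W={}&k_1\phi_1+k_2\phi_2+k_3\phi_3+k_4\phi_4+k_6\phi_6-\beta U^2+\xi(U^2-H)\\&+\tfrac12\big[(\alpha_3-\alpha_1)w^2U+\alpha_2w^jw^kX_{,jk}+(2\alpha_3-\alpha_1)w^jU_j\big],\end{aligned}\tag{2}$$

$$\mathcal Q_j=-h_1U_j-h_2X_{,tj}-\tfrac12\alpha_1w_jU+\alpha_2w^kX_{,kj}.\tag{3}$$

Here $\mathbf w$ is the velocity relative to the preferred frame. The coefficients are

$$k_1=\tfrac12(2\gamma+1+\alpha_3+\zeta_1-2\xi),\qquad k_2=1-2\beta+\zeta_2+2\xi,\qquad k_3=1+\zeta_3,$$

$$k_4=3\gamma+3\zeta_4-2\xi,\qquad k_6=\xi-\tfrac12\zeta_1,$$

$$h_1=2+2\gamma+\tfrac12\alpha_1,\qquad h_2=\tfrac12(1+\alpha_2-\zeta_1+2\xi).$$

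Let $\rho\ge0$ be the conserved rest-mass density (called $\rho^*$ in [1, 12]), $p\geq0$ the pressure and $\Pi$ the specific internal energy. Let $\mathbf u$ be the matter velocity, with an overbar for the local mass-weighted average over velocities. Write $s=|\mathbf x-\mathbf y|$, $\mathbf n=(\mathbf x-\mathbf y)/s$ and $dm=\rho(\mathbf y)d^3y$. Then

$$\{U,U_j,\phi_1,\phi_2,\phi_3,\phi_4,\phi_6\}=G\int\Big\{1,\ \bar u_j,\ \overline{u^2},\ U,\ \Pi,\ \frac p\rho,\ \overline{(\mathbf u\cdot\mathbf n)^2}\Big\}\frac{dm}{s},\tag{4}$$

$$X=G\int s\,dm,\qquad H=G\int\frac{\mathbf n\cdot[\nabla X(\mathbf x)-\nabla X(\mathbf y)]}{s^2}\,dm.\tag{5}$$

In (2) we eliminated the Whitehead potential through the identity $\phi_w=H-U^2-\phi_2$; see [1] and Appendix A of [12].

To post-Newtonian order, a test particle with velocity $\mathbf v$ has acceleration $\nabla U+\delta\mathbf a$, where

$$\begin{aligned}c^2\delta\mathbf a={}&\tfrac12\nabla\mathcal W-\boldsymbol{\mathcal Q}_{,t}+\mathbf v\times(\nabla\times\boldsymbol{\mathcal Q})+\gamma(v^2-2U)\nabla U\\&-(2\gamma+1)\mathbf vU_{,t}-2(\gamma+1)(\mathbf v\cdot\nabla U)\mathbf v.\end{aligned}\tag{6}$$

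### A. Description of the matter and of the rotation curve

Equation (4) covers gas, collisionless stars with any distribution function, and mixtures of the two. We assume bounded density, finite mass, and enough smoothness and decay to integrate by parts. As usual, time derivatives inside (6) are evaluated with the Newtonian equations

$$\rho_{,t}+(\rho\bar u^j)_{,j}=0,\qquad(\rho\bar u^j)_{,t}+\Sigma^{jk}{}_{,k}=\rho U_{,j},\qquad\Sigma^{jk}=\rho\,\overline{u^ju^k}+p\,\delta^{jk}.\tag{7}$$

For stationary sources these derivatives vanish and (7) is not needed.

Circular orbits need not exist without symmetry. We therefore define the *mean rotation curve* $V$, and its Newtonian counterpart $v_N$, by

$$V^2=-r\langle\Phi\rangle_{,r},\qquad v_N^2=-r\langle U\rangle_{,r}=\frac{Gm(r)}r,\tag{8}$$

where $m(r)$ is the rest mass within $r$. In a weak stationary field, $rV^2/G$ is the dynamical mass given by Gauss's law. When the metric is static and spherical, its circular geodesics have

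$$v_c^2=(r\dot\varphi)^2=\frac{V^2}{1+\gamma(2U-v_N^2)/c^2}.\tag{9}$$

In that case $V$ is the circular speed whenever space is nearly flat, however large the other parameters are.

## III. PPN potentials for configurations without symmetry

Let $\sigma^2$ be an upper bound, over all space, for $U$, $|\Pi|$, $\overline{u^2}+3p/\rho$ and $w^2$. Put $\epsilon=\sigma^2/c^2$, and define

$$\mathcal G(\mathbf x)=G\int\frac{dm}{s^2}.\tag{10}$$

This is the Newtonian attraction summed without regard to direction. If $\rho\le\rho_\ell$ within a distance $\ell$ of $\mathbf x$, splitting the integral gives $\mathcal G\le4\pi G\rho_\ell\,\ell+U/\ell$.

Appendix A proves the following statement. *For every configuration of Sec. II, at every point, and for every test particle with $v\le\sigma$,*

$$|\delta\mathbf a|\le K\epsilon\,\mathcal G,\tag{11}$$

$$K=12+14|\gamma|+4|\beta|+13|\xi|+4|\alpha_1|+4|\alpha_2|+2|\alpha_3|+3|\zeta_1|+|\zeta_2|+|\zeta_3|+|\zeta_4|.\tag{12}$$

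*The same bound holds for $|\nabla(\Phi-U)|$.*

In GR, $K=30$. The constant does not depend on the size, shape or angular momentum of the system. An enhancement of the kind conjectured in [9] therefore cannot occur in the instantaneous first post-Newtonian force. We make no claim about higher orders or secular effects.

We can remove $\mathcal G$ by averaging. For a source point at radius $y$,

$$\int_0^\infty\langle s^{-2}\rangle\,dr=\int_0^\infty\frac1{2ry}\ln\Big|\frac{r+y}{r-y}\Big|\,dr=\frac{\pi^2}{4y}.$$

Since $|V^2-v_N^2|\le K\epsilon\,r\langle\mathcal G\rangle$, it follows that

$$\int_0^\infty|V^2-v_N^2|\,\frac{dr}r\le\frac{\pi^2}4K\epsilon\,U(\mathbf 0)\le\frac{\pi^2}{4}\frac{K\sigma^4}{c^2}.\tag{13}$$

As an illustration, take a smooth galaxy model with $\sigma=600$ km/s. An excess $V^2-v_N^2\ge(150\ \mathrm{km/s})^2$ over a factor of five in radius then requires $K>10^4$. Only theories with very large parameters survive this test, and we turn to them next.

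## IV. Rotation curves outside a stationary configuration

Let a stationary source of any shape lie in the ball $r\le a$ about its center of rest mass. Its mass is $M$, and $I=\int y^2dm$. Nothing is assumed about the size of the parameters or about how the source is supported.

### A. The exterior field

Put $\tau=1/r$ and $F(\tau)=rV^2$, and let a prime denote $d/d\tau$. Appendix B shows that, for $r>a$,

$$F'=b_\beta E(\tau)+b_\xi N(\tau),\qquad b_\beta=-\frac{2\beta G^2M^2}{c^2},\qquad b_\xi=\frac{4\xi G^2MI}{c^2},\tag{14}$$

$$E=\sum_{l\ge0}(l+1)\frac{A_l}{A_0}\tau^{2l},\qquad N=\sum_{l\ge0}\frac{(l+1)(l+2)}2\,\frac{B_l-A_{l+1}}{B_0}\,\tau^{2l+2}.\tag{15}$$

The moments are

$$\{A_l,B_l\}=G^2\iint\{1,y^2\}\,(yz)^lP_l(\hat{\mathbf y}\cdot\hat{\mathbf z})\,dm_y\,dm_z,\tag{16}$$

and $A_l\ge0$. Thus $E\geq1$ and $E'\ge0$. For a spherical density, $E=1$ and $N=\tau^2$.

Eight of the ten parameters have dropped out of (14). They affect only the constant $F(0)$. The negative sign of $b_\beta$ in GR is the effect noted in [8].

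### B. The flattest possible curve

Take an interval $a<r_1\le r\le r_2=\Lambda r_1$, with $\Lambda>1$, on which $V^2>0$. Let $V_{\max}$ and $V_{\min}$ be the extreme values of $V$ there. Our main result has two parts.

*(a) If $\xi=0$, then for every source and all values of the other nine parameters,*

$$\frac{V_{\max}}{V_{\min}}\ge R_2(\Lambda)=\frac{\Lambda+1}{2\sqrt\Lambda},\tag{17}$$

*and this bound is attained.*

*(b) If $r_1\ge6a$, or if the density is spherical, then for all values of the ten parameters,*

$$\frac{V_{\max}}{V_{\min}}\ge R_3(\Lambda)=\frac{\sqrt\Lambda\,(\Lambda+3)}{3\Lambda+1}.\tag{18}$$

The proof adapts the classical alternation argument of Chebyshev approximation [13]. Let $\tau_-=1/r_2$ and $\tau_+=1/r_1$. For $j=2,3$, define a polynomial $q_j$ of degree $j-1$ by

$$\tau q_j(\tau)=1-\delta_j\,T_j\Big(\frac{\tau_++\tau_--2\tau}{\tau_+-\tau_-}\Big),\qquad\frac1{\delta_j}=T_j\Big(\frac{\Lambda+1}{\Lambda-1}\Big),\tag{19}$$

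where $T_j$ is the Chebyshev polynomial. The choice of $\delta_j$ makes the right side vanish at $\tau=0$. At $j+1$ increasing points of $[\tau_-,\tau_+]$, the function $\tau q_j$ takes the values $1-\delta_j,\ 1+\delta_j,\ 1-\delta_j,\dots$

With $\tanh\vartheta=\Lambda^{-1/2}$ we have $1/\delta_j=\cosh2j\vartheta$, and hence

$$\sqrt{\frac{1+\delta_j}{1-\delta_j}}=\coth j\vartheta=R_j(\Lambda).\tag{20}$$

Suppose that $V_{\max}/V_{\min}<R_j$. Divide $F$, $b_\beta$ and $b_\xi$ by $(V_{\max}^2+V_{\min}^2)/2$, keeping the same names. Then $|\tau F-1|<\delta_j$ on the whole interval. Consequently

$$F-q_j\ \text{ has the signs }+,-,+,\dots\text{ at }j+1\text{ increasing points.}\tag{21}$$

For part (a), take $j=2$. The function $q_2$ is linear with negative slope, and $F'=b_\beta E$. By (21) and the mean value theorem, $F'<q_2'<0$ at some point, so $b_\beta<0$. Also by (21), $F''>0$ at some point. This is impossible, since $F''=b_\beta E'\le0$, and (17) follows.

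To attain equality, take a spherical density, so that $F=F(0)+b_\beta\tau$. The constant $F(0)$ is affine in $\zeta_2$, with nonzero coefficient $Gc^{-2}\int U\,dm$. We can therefore choose $\beta>0$ and $\zeta_2$ so that $F$ is a positive multiple of $q_2$.

Part (b) follows from (21) with $j=3$. It takes more work, because the coefficients of $N$ have no fixed sign, and it is completed in Appendix C.

### C. Consequences for flat curves

A Keplerian curve has $V_{\max}/V_{\min}=\sqrt\Lambda$. Since $\tanh j\vartheta\le j\tanh\vartheta$, we have $R_j\ge\sqrt\Lambda/j$. Under the hypotheses above, no tuning reduces the Keplerian variation by more than a factor of two when $\xi=0$, or three in general.

The bounds also apply to weak lensing averaged over all lines of sight. To first order in the metric perturbation, light responds to $(\Phi+\gamma U)/2$ and to $\boldsymbol{\mathcal Q}$. The rotational average of $\boldsymbol{\mathcal Q}$ is a radial gradient, which causes no deflection. The squared speed inferred from lensing is thus $(V^2+\gamma GM/r)/2$, and it again satisfies an equation of the form (14). The properties of $E$ and $N$ used in the proofs are preserved by convex combinations. The bounds therefore survive stacking, with fixed weights, of lenses of radius at most $a$.

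For the two ranges over which Ref. [4] reports approximately flat curves, the minimum variations are:

| Range | $\Lambda$ | $R_2$ | $R_3$ |
|---|---|---|---|
| 50–300 kpc | 6 | 1.43 | 1.16 |
| 50–1000 kpc | 20 | 2.35 | 1.69 |

These numbers assume that no matter lies in or beyond the stated range. The last column also requires the hypothesis of part (b). We have not fitted the data.

## V. Rotation curves inside a static spherical fluid

We now take $\mathbf u=0$ and spherical $\rho$, $p$ and $\Pi$, with any equation of state. For $\xi=0$ the structure equations go back to Wagoner and Malone [14] and to Ciufolini and Ruffini [15]; see also [16]. The Whitehead term can be integrated as well.

Write $H=-U_{,r}X_{,r}+\nabla\cdot\mathbf Y$, with $\mathbf Y=G\int\nabla X(\mathbf y)\,dm/s$. The field $\mathbf Y$ is radial and curl-free, so $\nabla(\nabla\cdot\mathbf Y)=\nabla^2\mathbf Y=(\nabla^2U)\nabla X$. Using $\nabla^2X=2U$ we get $H_{,r}=U_{,r}(4X_{,r}/r-2U)$. Hence

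$$(U^2-H)_{,r}=4\Theta\,U_{,r},\qquad\Theta=U-\frac{X_{,r}}r=\frac G{3r^3}\int_0^ry^2dm+\frac G3\int_r^\infty\frac{dm}y.$$

Denote the interior mass average by $[f]=m(r)^{-1}\int_0^rf\,dm$. Gauss's law and $\langle X_{,jk}\rangle=\frac23U\delta_{jk}$ then give

$$\frac{V^2}{v_N^2}=1+\frac1{c^2}\Big\{\frac{3\alpha_3-3\alpha_1+2\alpha_2}6w^2-2\beta U+4\xi\Theta+k_2[U]+k_3[\Pi]+k_4[p/\rho]\Big\}.\tag{22}$$

### A. Polytropes and the sign of $\zeta_3$

For an isotropic gas of structureless particles, the energy in excess of rest energy is the kinetic energy. Therefore, to the required order,

$$\Pi=\frac{3p}{2\rho}.\tag{23}$$

In a polytrope of index $n$ this equals $3(U-U_s)/[2(n+1)]$, where $U_s$ is the surface value of $U$. It decreases strictly outward, so $\Pi<[\Pi]$.

The comparison relevant to dark matter is made at a fixed rest-mass profile. By (9) and (22), $\zeta_3$ changes the logarithmic slope at first post-Newtonian order by

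$$\Delta\Big(\frac{d\ln v_c}{d\ln r}\Big)=\frac{\zeta_3}{2c^2}\,\frac{4\pi\rho r^3}{m}\,\big(\Pi-[\Pi]\big).\tag{24}$$

Thus *$\zeta_3>0$ lowers the logarithmic slope of the rotation curve at every radius $r>0$ inside every polytrope.*

Two features of Ref. [12] account for its different conclusion. First, the distribution function is expanded there as $f^{(0)}+f^{(2)}$. The conserved density is computed from $f^{(0)}$ alone, and all of $c^2\int f^{(2)}d^3v$ is assigned to $\rho\Pi$ (Eqs. (28) and (30) there). That integral is a correction to the rest energy. The assignment is harmless if $\zeta_3=0$, since only $U+\phi_3/c^2$ then matters. Otherwise it gives part of the rest mass the weight $1+\zeta_3$.

Second, the resulting equation has an oscillating homogeneous solution. Appendix D solves that equation exactly for $n=5$. At $\zeta_3=2$, the central condition used in [12] gives the oscillation about eight times the amplitude required for the potential to vanish at infinity.

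One may also describe stars as streams of dust, with $p=\Pi=0$, and then $\zeta_3$ does not appear at all. In the isotropic case the two descriptions agree precisely when $3k_1+k_6=\frac32k_3+k_4$. This is Will's relation $6\zeta_4=3\alpha_3+2\zeta_1-3\zeta_3$ [2, 17].

### B. The threshold for a mass discrepancy

Although it does not flatten polytropes, a large $\zeta_3$ does increase the attraction. To find how large it must be, keep (23) and let $c\to\infty$ with

$$\kappa=\frac{3(\zeta_3+2\zeta_4)}{2c^2}$$

and the other eight parameters fixed. The pressure must now balance the full force. Equation (22) and hydrostatic equilibrium become

$$V^2=v_N^2+\frac{4\pi G\kappa}r\int_0^rp\,y^2dy,\qquad p_{,r}=-\frac{\rho V^2}r,\qquad p(\infty)=0.\tag{25}$$

Let $\hat V$ and $\hat v_N$ be the suprema of $V$ and $v_N$ over all radii, both assumed finite. *Every solution of (25) with $\hat V>\hat v_N$ satisfies*

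$$\zeta_3+2\zeta_4\ge\frac{4c^2}3\Big(\frac1{\hat v_N^2}-\frac1{\hat V^2}\Big),\tag{26}$$

*and the constant $4/3$ is optimal.*

To prove this, note that $\kappa>0$, because $p\ge0$. Eliminating $p$ from (25) gives

$$V^2-v_N^2=\frac{G\kappa}{3r}\int_0^\infty\min\Big(1,\frac{r^3}{y^3}\Big)V^2(y)\,dm(y).\tag{27}$$

Bound $V$ by $\hat V$, integrate by parts, and use $Gm(y)\le\hat v_N^2y$:

$$V^2-v_N^2\le\kappa\hat V^2r^2\int_r^\infty\frac{Gm(y)}{y^4}\,dy\le\frac\kappa2\hat V^2\hat v_N^2.$$

Hence $\hat V^2\le\hat v_N^2+\frac12\kappa\hat V^2\hat v_N^2$, which is (26).

Equality holds for the singular isothermal sphere, with constant speeds, $\rho=\hat v_N^2/4\pi Gr^2$ and $p=\rho\hat V^2/2$. Bounded densities of finite mass come arbitrarily close. Indeed, cut this density off at small and large radii. The operator in (27) is positive, with norm at most $\kappa\hat v_N^2/2<1$. Its Neumann series increases to the isothermal solution as the cutoffs are removed.

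For example, doubling the squared peak speed of a system with $\hat v_N=150$ km/s requires $\zeta_3+2\zeta_4>2.6\times10^6$.

## VI. Conclusion

We have studied PPN rotation curves with all ten parameters present. For moderate parameters, (11) and (13) exclude a significant mass discrepancy in weakly bound systems, whatever their geometry or distribution function. This includes the theories with $\zeta_3>0$ of order one left open in [12]. For parameters of any size, (17) and (18) exclude an extended flat part in the mean rotation curve outside the matter.

Some restriction on the parameters or on the location of the matter is necessary. The isothermal solution of Sec. V B shows that, with enormous parameters, a light gas can act as a heavy halo in the region it occupies. Equation (26) gives the exact threshold for that mechanism.

Our results concern the metric (1). They do not include higher orders or the additional potentials of screened theories [10, 11]. The bounds of Sec. IV apply to the spherical mean, which can differ from the curve in the plane of a disk. We do not claim that $K$, $R_3$ or the radius $6a$ is optimal.

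## Appendix A: Derivation of Eq. (11)

We bound each term of (6) in units of $\sigma^2\mathcal G$. Subscripts $n$ and $\perp$ denote components along and across $\mathbf n$.

**Terms with kernel $1/s$.** We have $|\nabla s^{-1}|=s^{-2}$, $|\bar{\mathbf u}|\le\sigma$ and $U_{,t}=G\int\bar{\mathbf u}\cdot\mathbf n\,dm/s^2$. Write $\mathbf U=(U_j)$. Each of the following is then bounded by 1:

$$\nabla\phi_1,\ \ \nabla\phi_2,\ \ \nabla\phi_3,\ \ 3\nabla\phi_4,\ \ \sigma^2\nabla U,\ \ \sigma U_{,t},\ \ \nabla(\mathbf w\cdot\mathbf U),\ \ \sigma\nabla\times\mathbf U.$$

In particular $\nabla U^2$ is bounded by 2.

**Terms with angular kernels.** For a unit vector $\mathbf e$,

$$s^4\big|\nabla(e_n^2/s)\big|^2=4e_n^2-3e_n^4\le\tfrac43.$$

So $\nabla\phi_6$ is bounded by $3/2$. For unit vectors $\mathbf e$ and $\mathbf f$,

$$e^jf^k\nabla s_{,jk}=-\frac{(\mathbf e_\perp\cdot\mathbf f_\perp)\mathbf n+e_n\mathbf f_\perp+f_n\mathbf e_\perp}{s^2}.\tag{A1}$$

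The radial and transverse parts of the numerator each have length at most 1, so (A1) has length less than $3/(2s^2)$. Since $X_{,t}=-G\int\bar u^ks_{,k}\,dm$, both $\nabla(w^jw^kX_{,jk})$ and $\nabla(w^kX_{,kt})$ are bounded by $3/2$.

**The Whitehead term.** The matrix $X_{,jk}=G\int(\delta_{jk}-n_jn_k)\,dm/s$ has norm at most $U\le\sigma^2$. Hence $|\nabla X(\mathbf x)-\nabla X(\mathbf y)|\le\sigma^2s$. The integrand of $H$ is therefore $O(1/s)$, and differentiation produces no contact term:

$$H_{,j}=G\int\Big\{\frac{\delta_{jk}-3n_jn_k}{s^3}\big[X_{,k}(\mathbf x)-X_{,k}(\mathbf y)\big]+\frac{n_kX_{,jk}(\mathbf x)}{s^2}\Big\}dm.$$

The matrix $\delta_{jk}-3n_jn_k$ has norm 2, so $\nabla H$ is bounded by 3.

**Terms containing accelerations.** Equations (7) and an integration by parts give

$$U_{j,t}=G\int\frac{U_{,j}(\mathbf y)}s\,dm+G\int\frac{\Sigma^{jk}n_k}{s^2}\,d^3y,$$

$$X_{,ttj}=-G\int s_{,jk}\,U_{,k}(\mathbf y)\,dm+G\int\Sigma^{kl}s_{,jkl}\,d^3y.$$

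The matrix $\Sigma$ is positive semidefinite with trace at most $\rho\sigma^2$. The two stress integrals are thus bounded by 1 and, using (A1), by $3/2$.

The other two integrals have the form $\mathbf J=G\int\mathsf P(\mathbf x-\mathbf y)\nabla U(\mathbf y)\,dm$, with $\mathsf P=\mathbb 1/s$ or $\mathsf P=(\mathbb 1-\mathbf{nn})/s$. We claim that

$$\|\mathsf P(\mathbf x-\mathbf y)-\mathsf P(\mathbf x-\mathbf z)\|\le L\,\frac{|\mathbf y-\mathbf z|}{|\mathbf x-\mathbf y||\mathbf x-\mathbf z|},\tag{A2}$$

with $L=1$ and $L=3/2$, respectively.

The fraction in (A2) is the distance between the images of $\mathbf y$ and $\mathbf z$ under the inversion $\mathbf y\mapsto\mathbf b=\mathbf n/s$. In this variable the kernels are $|\mathbf b|\mathbb 1$ and $|\mathbf b|(\mathbb 1-\mathbf{nn})$. The first is 1-Lipschitz. The derivative of the second along a unit vector $\mathbf e$ is $e_n(\mathbb 1-\mathbf{nn})-\mathbf e_\perp\mathbf n-\mathbf{ne}_\perp$, whose norm is at most $|e_n|+|\mathbf e_\perp|<3/2$. This proves (A2).

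Now insert the integral for $\nabla U$ in $\mathbf J$ and symmetrize in the two source points:

$$\mathbf J=\frac{G^2}2\iint\big[\mathsf P(\mathbf x-\mathbf y)-\mathsf P(\mathbf x-\mathbf z)\big]\frac{\mathbf z-\mathbf y}{|\mathbf z-\mathbf y|^3}\,dm_y\,dm_z.$$

By (A2) and the inequality between arithmetic and geometric means,

$$|\mathbf J|\le\frac{LG^2}2\iint\frac{dm_y\,dm_z}{|\mathbf y-\mathbf z||\mathbf x-\mathbf y||\mathbf x-\mathbf z|}\le\frac{LG^2}2\iint\frac{dm_y\,dm_z}{|\mathbf y-\mathbf z||\mathbf x-\mathbf y|^2}\le\frac L2\sigma^2\mathcal G.$$

Therefore $\mathbf U_{,t}$ is bounded by $3/2$, and $\nabla X_{,tt}$ by $9/4$.

**Sum of the terms.** The $X$ terms of (3) have no curl. The contributions to (6) are thus bounded as follows:

$$\begin{aligned}\tfrac12\nabla\mathcal W:\quad&|k_1|+|k_2|+|k_3|+\tfrac13|k_4|+\tfrac32|k_6|+2|\beta-\xi|+3|\xi|\\&+\tfrac12|\alpha_3-\alpha_1|+\tfrac34|\alpha_2|+\tfrac12|2\alpha_3-\alpha_1|,\\\boldsymbol{\mathcal Q}_{,t}:\quad&\tfrac32|h_1|+\tfrac94|h_2|+\tfrac12|\alpha_1|+\tfrac32|\alpha_2|,\\\mathbf v\times(\nabla\times\boldsymbol{\mathcal Q}):\quad&|h_1|+\tfrac12|\alpha_1|,\\\text{remaining terms}:\quad&3+7|\gamma|.\end{aligned}$$

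Their sum is at most

$$\tfrac{93}8+14|\gamma|+4|\beta|+\tfrac{149}{12}|\xi|+\tfrac{13}4|\alpha_1|+\tfrac{27}8|\alpha_2|+2|\alpha_3|+\tfrac{19}8|\zeta_1|+|\zeta_2|+|\zeta_3|+|\zeta_4|\le K.$$

This proves (11). The first contribution alone bounds $\nabla(\Phi-U)$, and it does not use (7).

## Appendix B: Derivation of Eq. (14)

For $y\le a<r$ we have $\langle1/s\rangle=1/r$ and $\langle s\rangle=r+y^2/3r$. Differentiating with respect to $\mathbf y$ gives

$$\langle\mathbf n/s^2\rangle=0,\qquad\langle s_{,jk}\rangle=\frac{2\delta_{jk}}{3r},\qquad\langle n_jn_k/s\rangle=\frac{\delta_{jk}}{3r}.$$

Hence every term of $\Phi$ other than those in $U^2$ and $H$ has a mean proportional to $1/r$. The first identity also gives $\langle H\rangle=-\langle\nabla U\cdot\nabla X\rangle$.

The Legendre expansions of $1/s$ and $s$ give, for $r>a$,

$$U=\sum_l\mathcal U_l,\qquad X=\sum_l\Big(\frac{\mathcal Z_l}{2l+3}-\frac{r^2\mathcal U_l}{2l-1}\Big),$$

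$$\{\mathcal U_l,\mathcal Z_l\}=\frac G{r^{l+1}}\int\{1,y^2\}\,y^lP_l(\hat{\mathbf x}\cdot\hat{\mathbf y})\,dm.$$

These series converge geometrically and may be differentiated term by term. By the addition theorem,

$$\langle\mathcal U_l^2\rangle=\frac{A_l\,\tau^{2l+2}}{2l+1},\qquad\langle\mathcal U_l\mathcal Z_l\rangle=\frac{B_l\,\tau^{2l+2}}{2l+1}.$$

In particular $A_l\ge0$.

If $f_1$ and $f_2$ are spherical harmonics of degree $l$ multiplied by $r^{\nu_1}$ and $r^{\nu_2}$, then

$$\langle\nabla f_1\cdot\nabla f_2\rangle=\frac{\nu_1\nu_2+l(l+1)}{r^2}\,\langle f_1f_2\rangle.$$

Different degrees are orthogonal. The numerator equals $(l+1)(2l+1)$ for the pair $(\mathcal U_l,\mathcal Z_l)$, and $(l+1)(2l-1)$ for the pair $(\mathcal U_l,r^2\mathcal U_l)$. Thus

$$\langle H\rangle=\sum_l(l+1)\Big(\frac{A_l\,\tau^{2l+2}}{2l+1}-\frac{B_l\,\tau^{2l+4}}{2l+3}\Big).$$

Substituting in (2) and shifting one summation index, we find

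$$\langle\Phi\rangle=F(0)\,\tau-\frac\beta{c^2}\sum_l\frac{A_l\,\tau^{2l+2}}{2l+1}+\frac\xi{c^2}\sum_l\frac{l+1}{2l+3}(B_l-A_{l+1})\,\tau^{2l+4}.$$

Since $F=\langle\Phi\rangle'$, $A_0=G^2M^2$ and $B_0=G^2MI$, two differentiations give (14) and (15).

## Appendix C: Derivation of Eq. (18)

**Estimates for $E$ and $N$.** The origin is the center of mass, so $A_1=B_1=0$. From $|P_l|\le1$ and the Cauchy–Schwarz inequality,

$$0\le A_l\le A_0a^{2l},\qquad|B_l|\le B_0a^{2l},\qquad0\le A_{l+1}\le B_0a^{2l}.$$

Let $\omega=(a\tau)^2\le1/36$. Both $E$ and $N/\tau^2$ are power series in $\omega$ with constant term 1. In $E$, the coefficient of $\omega$ vanishes, and that of $\omega^l$ lies in $[0,l+1]$. In $N/\tau^2$, the coefficient of $\omega$ has modulus at most 3, and that of $\omega^l$ at most $(l+1)(l+2)$.

In each majorant series used below, successive terms from $l=2$ onward have ratio at most $4\omega\le1/9$. Each tail is therefore at most $9/8$ of its first term. This gives

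$$\begin{aligned}|N/\tau^2-1|&\le3\omega+14\omega^2<\tfrac1{10},\\|N'/2\tau-1|&\le6\omega+41\omega^2<\tfrac15,\\|N''/2-1|&\le18\omega+203\omega^2<\tfrac23,\end{aligned}$$

$$E\ge1,\qquad0\le\tau E'\le14\omega^2,\qquad3\tau E'\le\tau^2E''\le41\omega^2.$$

The inequality $3\tau E'\le\tau^2E''$ holds because $E-1$ has nonnegative coefficients and starts at order $\tau^4$.

Put $\lambda=N''/N'$ and $\eta=N/N'$. The estimates imply

$$\frac1{4\tau}<\lambda<\frac3\tau,\qquad0<\eta<\tau,\qquad0\le E''-\lambda E'\le41a^4\tau^2,\qquad E-\eta E'>0.98.\tag{C1}$$

**The comparison polynomial.** Write $q=q_3$. The cubic (19) has a positive leading coefficient, so $q''$ is a positive constant. Since $T_3$ has no quadratic term, the roots of that cubic sum to $\frac32(\tau_-+\tau_+)$. Hence

$$q'(0)=-\tfrac34(\tau_-+\tau_+)\,q''\ge-\tfrac32\tau_+q''.\tag{C2}$$

**The contradiction.** Suppose that (18) fails. By (21), the derivative $(F-q)'$ is negative, positive and negative at three increasing points. It therefore has a positive local maximum at some interior point $\tau_*$. At that point

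$$F'>q',\qquad F''=q'',\qquad F'''\le0.\tag{C3}$$

We eliminate $b_\xi$ from (14) in two ways, evaluating everything at $\tau_*$. First,

$$b_\beta(E''-\lambda E')=F'''-\lambda F''<-\frac{q''}{4\tau_*}.\tag{C4}$$

By (C1) and $a\tau_+\le1/6$, this forces

$$b_\beta<-\frac{q''}{164\,a^4\tau_*^3}\le-\frac{6^4}{164}\,\tau_+q''<-7\tau_+q''.$$

Second,

$$F'-\eta F''=b_\beta(E-\eta E')<-6\tau_+q''.$$

But (C2), (C3) and $\eta<\tau_*$ give

$$F'-\eta F''>q'(\tau_*)-\tau_*q''=q'(0)\ge-\tfrac32\tau_+q''.$$

The last two inequalities are incompatible, which proves (18) for $r_1\ge6a$.

For a spherical density, $E=1$, $N=\tau^2$ and $\lambda=1/\tau$ for all $r>a$. The left side of (C4) then vanishes, which is already a contradiction.

## Appendix D: Exact solution of the polytropic equation of Ref. [12]

Exact solvability of the post-Newtonian Plummer model in GR was pointed out in [18]. Here we treat Eq. (56) of [12]. For $n=5$ and $\xi=\alpha_3=0$, in the variables and normalization used there, it reads

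$$\tilde\nabla^2\tilde\Psi+5(1+\zeta_3)\tilde U^4\tilde\Psi=b_5\tilde U^6,\qquad\tilde U=(1+\tilde r^2/3)^{-1/2}.$$

Set $\tilde r=\sqrt3\tan\chi$ and $\tilde\Psi=\psi(\chi)/\sin\chi$. Then $\tilde U=\cos\chi$ and $\tilde\nabla^2\tilde\Psi=\cos^4\chi\,(\psi_{,\chi\chi}+\psi)/(3\sin\chi)$. The equation becomes

$$\psi_{,\chi\chi}+\nu^2\psi=\tfrac34b_5(\sin\chi+\sin3\chi),\qquad\nu^2=16+15\zeta_3.$$

For $\zeta_3\ge0$, the solutions regular at the center are

$$\tilde\Psi=\frac{3b_5}4\Big[\frac1{\nu^2-1}+\frac{\sin3\chi}{(\nu^2-9)\sin\chi}\Big]+C\,\frac{\sin\nu\chi}{\sin\chi}.\tag{D1}$$

The case highlighted in [12] has $\zeta_3=2$, $\beta=\gamma=1$ and all other parameters zero. Then $\nu^2=46$, and Eq. (60) of [12] gives $b_5=-115/16$. Evaluating (D1) at $\chi=0$ and $\chi=\pi/2$,

$$\tilde\Psi(0)\simeq-0.557+6.782\,C,\qquad\tilde\Psi(\infty)\simeq0.0259-0.942\,C.$$

The condition $\tilde\Psi(\infty)=0$ requires $C\simeq0.0275$. The central condition $\tilde\Psi(0)=1$ adopted in [12] gives instead $C\simeq0.230$ and $\tilde\Psi(\infty)\simeq-0.19$. This offset cannot be subtracted, because $\tilde\Psi$ enters the equation undifferentiated.

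## References

[1] E. Poisson and C. M. Will, *Gravity: Newtonian, Post-Newtonian, Relativistic* (Cambridge University Press, 2014), Chap. 13.

[2] C. M. Will, Living Rev. Relativ. **17**, 4 (2014).

[3] V. C. Rubin, W. K. Ford and N. Thonnard, Astrophys. J. **238**, 471 (1980).

[4] T. Mistele, S. McGaugh, F. Lelli, J. Schombert and P. Li, arXiv:2406.09685.

[5] L. Ciotti, Astrophys. J. **936**, 180 (2022).

[6] A. N. Lasenby, M. P. Hobson and W. E. V. Barker, arXiv:2303.06115.

[7] K. Glampedakis and D. I. Jones, arXiv:2303.16679.

[8] L. F. O. Costa and J. Natário, arXiv:2312.12302 and arXiv:2510.07403.

[9] M. Galoppo and G. Torrieri, arXiv:2605.13557.

[10] A. Avilez-Lopez, A. Padilla, P. M. Saffin and C. Skordis, JCAP **06** (2015) 044.

[11] R. McManus, L. Lombriser and J. Peñarrubia, arXiv:1705.05324.

[12] H. M. Gauy and J. Ramos-Caro, *PPN rotation curves in static distributions with spherical symmetry*, arXiv:2002.05862.

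[13] E. W. Cheney, *Introduction to Approximation Theory* (McGraw-Hill, 1966).

[14] R. V. Wagoner and R. C. Malone, Astrophys. J. **189**, L75 (1974).

[15] I. Ciufolini and R. Ruffini, Astrophys. J. **275**, 867 (1983).

[16] K. Glampedakis, G. Pappas, H. O. Silva and E. Berti, arXiv:1504.02455.

[17] C. M. Will, Astrophys. J. **204**, 224 (1976).

[18] C. A. Agón, J. F. Pedraza and J. Ramos-Caro, arXiv:1104.5262.
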